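\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\wz{\tilde}
\def\Z{\mathbb{Z}}

\begin{document}
\title{Classification of thick weakly distance-regular digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang and Wang determined a quotient of every commutative thick weakly distance-regular digraph. We classify the digraphs themselves. Commutativity is not assumed, and thickness is required only of the arc relations. Each such digraph is obtained from a single vertex by a unique sequence of four explicit constructions, subject to an arithmetic condition that is necessary and sufficient. In particular, every thick weakly distance-regular digraph is commutative, is a Cayley digraph of an abelian group, and is determined by its intersection numbers.

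\medskip
\noindent{\em AMS classification:} 05E30

\noindent{\em Key words:} Weakly distance-regular digraph; thick; regular association scheme
\end{abstract}

\section{Introduction}

Our digraphs are finite and have no loops or multiple arcs. Undirected graphs, including $K_1$, count as digraphs. In a strongly connected digraph $\Gamma$ with distance function $\partial$, the \emph{two-way distance} is $\wz\partial(u,v)=(\partial(u,v),\partial(v,u))$. Write $\wz\partial(\Gamma)$ for its set of values and $\Gamma_{a,b}$ for the set of pairs at two-way distance $(a,b)$. If the relations $\Gamma_{a,b}$ form an association scheme, then $\Gamma$ is \emph{weakly distance-regular}. The intersection numbers $p_{s,t}^r$, the valencies $k_s$ and the term \emph{commutative} refer to this scheme.

These digraphs were introduced by Wang and Suzuki \cite{WS}. Classifications are known in the thin case \cite{Su}, the commutative quasi-thin case \cite{YLW20} and the $P$-polynomial case \cite{ZYW}; see \cite{FWY,LY,MWYZ} for other recent results.

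A relation $s$ with transpose $s^*$ is \emph{regular} if $p_{s,s}^r,p_{s,s^*}^r\in\{0,k_s\}$ for all $r$ (see \cite{Yo}). The digraph is \emph{thick} if all its relations are regular. The commutative thick digraphs of diameter $2$ were classified in \cite{YLW17}. For arbitrary diameter, Yang and Wang \cite{YW} proved that a commutative thick digraph has a thick subdigraph whose quotient lies in one of six families. Their theorem does not say how the digraph is assembled from these two pieces or which pieces can be combined, and it does not cover the noncommutative case. We settle all three points, under a weaker hypothesis. Call $\Gamma$ \emph{arc-thick} if the relations $\Gamma_{1,b}$ are regular.

Some notation is needed for the statement. Let $\Delta$ be a weakly distance-regular digraph, and let $E$ be $K_1$ or $K_{n,n}$ with $n\geq1$. Write $E_k(v)$ for the set of vertices at distance $k$ from $v$. A surjection $\varphi:V\Delta\to VE$ is a \emph{folding} if there is a function $\pi$ on $\wz\partial(\Delta)$ such that
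\[
\pi(1,b)\leq1\quad\text{and}\quad\varphi(\Delta_{a,b}(u))=E_{\pi(a,b)}(\varphi(u))\quad\text{for all }u,a,b.
\]
Foldings that differ by an automorphism of $E$ are identified, so a folding is determined by $\pi$.

Let $q\geq2$ and $m\geq1$. Let $\Lambda$ be the disjoint union of $m$ copies of $\Delta$, and apply a folding $\varphi$ to each copy. On $\Z_{2q}\times V\Lambda$ consider the \emph{inner arcs} $(w,u)\to(w,v)$, where $u\to v$ in $\Lambda$, and the \emph{long arcs} $(w,u)\to(w+2,v)$, where $\varphi(u)=\varphi(v)$. We define four families of digraphs, each containing all inner and long arcs on its vertex set.
\begin{itemize}
\item[(i)] Keep only the vertices with $w$ even.
\item[(ii)] Add the \emph{short arcs} $(w,u)\to(w+1,v)$ with $\varphi(u)=\varphi(v)$.
\item[(iii)] Require $E=K_2$, and add the short arcs $(w,u)\to(w+1,v)$ for all $u,v$.
\item[(iv)] Instead of a folding, take $E=K_n$ with $n\geq2$, let $\Lambda$ consist of $mn$ copies of $\Delta$, and let $\varphi$ send $m$ whole copies to each vertex of $E$. Put $\pi=0$, and add all short arcs as in (iii).
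\end{itemize}
Let $\delta$ be the diameter of $E$. The \emph{list} of the construction has the following entries.
\begin{itemize}
\item[(L1)] $(\min\{a,q+\pi(a,b)\},\min\{b,q+\pi(a,b)\})$ for $(a,b)\in\wz\partial(\Delta)$.
\item[(L2)] $(q+k,q+k)$ for $0\leq k\leq\delta$ if $m>1$, and for $k=1$ if $m=1$ in family (iv).
\item[(L3)] $(i+k,q-i+k)$ for $0<i<q$ and $0\leq k\leq\delta$.
\item[(L4)] $(i+k+1,q-i+k)$ for $0\leq i<q$, with $0\leq k\leq\delta$ in family (ii), and $k=0$ in families (iii) and (iv).
\end{itemize}

\begin{thm}\label{main}
A digraph $\Gamma$ with more than one vertex is an arc-thick weakly distance-regular digraph if and only if it is isomorphic to a digraph in {\rm(i)--(iv)} for which $\Delta$ is an arc-thick weakly distance-regular digraph and the list has no repeated entry. In that case the list is $\wz\partial(\Gamma)$, and $\Gamma$ determines the family, $q$, $m$, $E$, $\Delta$ and $\pi$. Moreover, $\Gamma$ is thick if and only if $\Delta$ is thick, $m\leq2$, and $n=2$ in family {\rm(iv)}.
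\end{thm}

The next theorem supplies the foldings, of which there are at most five at each stage. The recursion therefore involves nothing but lists of integers. In families (i) and (ii), let $\varepsilon(u)\in\Z_2$ be the side of the bipartite graph $E$ containing $\varphi(u)$, with $\varepsilon=0$ if $E=K_1$.

\begin{thm}\label{fold}
The nonconstant foldings of a digraph in Theorem \ref{main} are as follows.
\begin{itemize}
\item[\rm(a)] Onto $K_2$: the nonconstant maps sending $(w,u)$, modulo $2$, to $\alpha w/2+\beta\varepsilon(u)$ with $\alpha q$ even in {\rm(i)}; to $\alpha w+\beta\varepsilon(u)$ in {\rm(ii)}; and to $w$ in {\rm(iii)} and {\rm(iv)}. Here $\alpha,\beta\in\{0,1\}$.
\item[\rm(b)] Onto $K_{n,n}$ with $n\geq2$: the maps sending $(w,u)$ to $\varphi(u)$ in {\rm(i)} or {\rm(ii)} with $E=K_{n,n}$; to $(w\bmod2,\varphi(u))$ in {\rm(iv)}; and to $(w/2,\text{the copy containing }u)$ in {\rm(i)} with $q=2$ and $m=n$.
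\end{itemize}
\end{thm}

\begin{cor}\label{cor}
Every arc-thick weakly distance-regular digraph $\Gamma$ is commutative, is a Cayley digraph of an abelian group, and is determined up to isomorphism by its intersection numbers. Its automorphism group is transitive on each $\Gamma_{a,b}$.
\end{cor}

The list has no repetition whenever $q>\max\{5,2\,{\rm diam}\,\Delta\}$, so every $\Delta$ and every folding occur. As a small example, the directed $4$-cycle folded onto $K_2$ gives, in family (i) with $m=1$, the digraph ${\rm Cay}(\Z_q\times\Z_4,\{(1,0),(1,2),(0,1)\})$. Its list has no repetition exactly when $q\notin\{2,4\}$.

Contracting the copies of $\Delta$ in a thick digraph gives the six quotient families of \cite{YW}. The plan of removing the arcs that lie on the longest minimal circuits is taken from that paper, and we point out below which of our intermediate results it proves in the commutative thick case. Our proofs do not rely on those results. The constructions are of the kind known for Schur rings as wedge or generalized wreath products \cite{EP,LM}.

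Section 2 sets up a calculus of words in the arc relations. Section 3 characterizes the mixed arcs and shows that the arc relations commute. Section 4 relates the leading type of arcs to the other types, and Section 5 produces the subdigraph $\Delta$. The results above are proved in Section 6.

\section{Basic properties}

In Sections 2--5, $\Gamma$ is an arc-thick weakly distance-regular digraph with more than one vertex, and $S$ is its set of relations. Write $[a,b]=\Gamma_{a,b}$, $1=[0,0]$ and $\ell([a,b])=a$, and identify a relation $s$ with $\{s\}$. We use the associative product $st=\{r\mid p_{s,t}^r\neq0\}$ and the rule
\[
r\in st\iff s\in rt^*\iff t\in s^*r.
\]
A nonempty subset $N$ with $N^*N\subseteq N$ is \emph{closed}. Its cosets $sN$ partition $S$, and its relations define an equivalence on $V\Gamma$, whose classes we call \emph{$N$-classes} \cite{Z}.

The relations $[1,q-1]$ are called \emph{letters}, and $A$ is the set of letters. The \emph{girth} of $x=[1,q-1]$ is $\gamma(x)=q$, so distinct letters have distinct girths. A \emph{word} is a finite sequence of letters. It also stands for the product of its letters, and equalities between words refer to these products. A word \emph{uses} its letters and \emph{contains} the relations in its product. An exponent $0$ in a word means that the letter is absent. Thus $\ell(s)$ is the least length of a word containing $s$.

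A \emph{circuit} is a nonempty word containing $1$. Circuits are read cyclically, and $\gamma(x)$ is the least length of a circuit using $x$. If $UV$ is a circuit, there is $r\in U$ with $r^*\in V$. We call $r$ a \emph{chord} of $U$. Replacing $U$ by any word containing $r$ gives another circuit. Conversely, each $r\in U$ is a chord of $U$ in a circuit of length $|U|+\ell(r^*)$.

A letter $x$ is \emph{cyclic} if $x^{\gamma(x)}$ is a circuit. Following \cite{YLW20}, it is \emph{pure} if this is the only circuit of length $\gamma(x)$ using $x$, and \emph{mixed} if it is not pure. A letter of girth $2$ is symmetric and pure. Put $N_x=xx^*$ and $x^{-i}=(x^*)^i$.

\begin{lemma}\label{basic}
Let $x$ be a letter.
\begin{itemize}
\item[\rm(i)] $N_x=x^*x$ is closed and $x\notin N_x$. The powers of $x$ form a finite cyclic group with identity $N_x$, and distinct members of this group are disjoint. If $r\in x^i$, then $rN_x=N_xr=x^i$.
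\item[\rm(ii)] If $x\in xs\cup sx$, then $s\in N_x$. If $s\in N_x$, then $xs=sx=x$. If $x^2$ meets $xs\cup sx$, then $s=x$.
\item[\rm(iii)] $\ell(s)\leq\gamma(x)$ for $s\in N_x$.
\item[\rm(iv)] If $x$ is cyclic of girth $q$, then $x^q=N_x$ and $x^i=[i,q-i]$ for $0<i<q$.
\end{itemize}
\end{lemma}
\begin{proof}
By regularity, any two of the sets $x(v)$ and $x^*(v')$ are equal or disjoint. So both families form the same partition of $V\Gamma$, and there is a permutation $\sigma$ of the blocks such that $x(v)$ is the image of the block of $v$. Then $N_x$ corresponds to the identity and $x^i$ to $\sigma^i$. For $r\in x^i$ and every $v$, the set $r(v)$ is a nonempty subset of the image of the block of $v$ under $\sigma^i$. This proves (i), and (ii) follows.

If $xV$ is a circuit, then $N_x\subseteq N_xxV=xV$, which gives (iii). In (iv), each $r\in x^i$ has $r^*\in x^{q-i}$. A shorter word for $r$ or $r^*$ would give a circuit of length less than $q$ using $x$.
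\end{proof}

Let $f$ be a pure letter of girth $p$, and $e$ a letter of girth $p+1$. We say that $e$ is of \emph{kind} C \emph{over} $f$ if $f\in e^2$, and of \emph{kind} D \emph{over} $f$ if $e\in N_f$. These are the configurations C and D of \cite{YW}. We call $f$, $e$, $[2,p-1]$ and $[2,p]$ the \emph{candidates}.

\begin{lemma}\label{CD}
Let $e$ and $f$ be as above.
\begin{itemize}
\item[\rm(i)] Let $xy$ use $e$, or use $f$ and another letter. Every $r\in xy$ with $\ell(r^*)\leq p$ is a candidate.
\item[\rm(ii)] Let $e$ be of kind {\rm C}. Then $N_f\subseteq N_e=e^{2p}$, $e^2=N_ef\subseteq\{f,[2,p]\}$, and
\[
ef^j=f^je=e^{2j+1}=[j+1,p-j]\qquad(0\leq j<p).
\]
The set $N_e\setminus N_f$ is empty or a coset of $N_f$, and its members $s$ satisfy $sf=[2,p]$ and $s^2\cap N_f\neq\emptyset$. A circuit of length $p+1$ using $e$ uses only $e$ and $f$.
\item[\rm(iii)] Let $e$ be of kind {\rm D}. Then $e^2=[2,p-1]$ if $e$ is cyclic, and $e^2=[2,p]$ otherwise.
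\end{itemize}
\end{lemma}
\begin{proof}
(i) A circuit through $xy$ has length at least $p+1$, so $\ell(r^*)\geq p-1\geq1$.

(ii) Lemma \ref{basic}(i) gives $N_f\subseteq N_e$, $e^2=N_ef$, $ef^j=f^je=e^{2j+1}$ and $e^{2p}=N_e$. Each $r\in ef^j$ has $r^*\in ef^{p-1-j}$. Both words use $e$ and their lengths add up to $p+1$, so $r=[j+1,p-j]$. Each $r\in e^2$ has $r^*\in e^2f^{p-2}$, so it is a candidate. It differs from $e$ and from $e^3=[2,p-1]$.

If $s\in N_e\setminus N_f$, then $sf\subseteq e^2\setminus\{f\}$, so $sf=[2,p]$. Hence all such $s$ lie in one coset. In particular $s^*\in sN_f$, so $s^2$ meets $N_f$. Finally, in a circuit of length $p+1$, a chord of $ex$ is $f$ or $e^3$, so $x\in e\cup e^2$ and $x\in\{e,f\}$. Since $e$ commutes with $f$, this applies to every letter of the circuit.

(iii) Since $e^2\subseteq N_f$, it consists of candidates other than $e$ and $f$. By Lemma \ref{basic}(iv), it suffices to show that $e$ is cyclic if $[2,p-1]\in e^2$. In that case there is a circuit of length $p+1$ beginning with $ee$. If $eex$ occurs in it, a chord of the subword $ex$ is $[2,p-1]$, since a shorter word would give a shorter circuit using $e$. So $x=e$ by Lemma \ref{basic}(ii), and the circuit is $e^{p+1}$.
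\end{proof}

\section{Mixed arcs and commutation of arcs}

This section proves the following two theorems. For commutative thick digraphs, the first is essentially \cite[Theorem 3.1 and Corollary 3.3]{YW}; see also \cite{YLW17}.

\begin{thm}\label{mixed}
Let $e$ be a letter.
\begin{itemize}
\item[\rm(i)] If $e$ is mixed, then it is of kind {\rm C} or {\rm D}.
\item[\rm(ii)] If $e\in xy$ for letters $x,y\neq e$, then $x=y$. If moreover $e$ is mixed, then $\gamma(x)\leq\gamma(e)$.
\item[\rm(iii)] If $e$ is mixed, every letter in $N_e$ has girth at most $\gamma(e)$.
\end{itemize}
\end{thm}

\begin{thm}\label{comm}
$xy=yx$ for all letters $x$ and $y$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{mixed}]
We use induction on $\gamma(e)$.

(i) Let $e$ be mixed of girth $n$, so $n\geq3$. In a circuit of length $n$, a chord of a subword $ex$ or $xe$ is $f=[1,n-2]$ or $t=[2,n-2]$. Suppose that $f$ occurs. If $x=f$, then $e\in N_f$, and $f$ is pure by (iii). If $x\neq f$, then $x=e$ and $f$ is pure by (ii). So we may assume that all these chords equal $t$.

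Some circuit of length $n$ has a subword $ae$ with $a\neq e$, so $t\in ae$ and $\gamma(a)<n$. In a circuit $a^iexV$ of length $n$ we may replace $ex$ by $ae$. Repeating this, we reach the circuit $a^{n-1}e$. Thus $e^*\in a^{n-1}$, and no shorter word contains $e^*$. The letter $a$ is not of kind C, since then $n-1\geq3$ and $a^3$ could be shortened. It is not of kind D, since then $\ell(e^*)<\gamma(a)$ by Lemma \ref{basic}(iii). So $a$ is pure, and $n-1\leq\gamma(a)$ by Lemma \ref{basic}(iv). Hence $\gamma(a)=n-1$ and $e\in N_a$.

(ii) We have $x,y\notin N_e$; for instance, $y\in N_e$ would give $x\in ey^*=e$. Note also that
\begin{equation}\label{xe}
xe\cap ye\neq\emptyset\ \Longrightarrow\ x=y.
\end{equation}
Indeed, $y\in xN_e$ gives $e\in x^2N_e$, so $e\in x^2\cap xy$, and Lemma \ref{basic}(ii) applies.

\textbf{Case 1.} $e$ is pure of girth $p$.

Let $z\in\{x,y\}$. In a circuit of length $p+1$, a chord $r$ of $ez$ or $ze$ has $\ell(r^*)=p-1$ and $r\neq e$. So $r=t:=[2,p-1]$. The circuit $xye^{p-1}$ shows that $t\in ye\cap ex$. Replacing $ye$ by $ex$ gives the circuit $xexe^{p-2}$, so $t\in xe$. Now apply \eqref{xe}.

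\textbf{Case 2.} $e$ is of kind C over $f$, with $\gamma(f)=p$.

We show that this cannot happen. First, $x\neq f$, since otherwise $y\in f^*e=e^*$, which is not a letter. So $x$ lies in none of $e^*$, $N_e$, $e$, $e^2$. Take a chord of $ex$ in the circuit $f^{p-1}exy$ and a chord of $fx$ in the circuit $ef^{p-1}xy$. Both are candidates. If either were $e$, $f$ or $[2,p-1]=e^3$, then $x$ would lie in one of the four sets above. Hence $[2,p]\in ex\cap fx$. Then $e\in fN_x$, so $f^*e=e^*$ lies in $N_x$. This gives $ex=x$, a contradiction.

\textbf{Case 3.} $e$ is of kind D over $f$, with $\gamma(f)=p$.

One of $[2,p-1]$ and $[2,p]$ equals $e^2$. Call the other $t$. If $x\in N_f$, then $y\in N_f$ and $\gamma(x)\leq p+1$. The sets $xe,ye\subseteq N_f$ consist of candidates other than $f$, $e$ and $e^2$, so $xe=ye=t$ and \eqref{xe} applies. If $x=f$, then $y=f^*$, so $p=2$ and $x=y$.

Suppose that $x\notin N_f$ and $x\neq f$. Then $x\neq f^*$, so $fx$ contains neither $f$ nor a member of $N_f$. The same holds for $ex$. The circuit $f^pxy$ therefore gives $t\in fx$. If $e$ is cyclic, $e^pxy$ is a circuit. If not, then $t=[2,p-1]$, so there is a circuit $fxV$ of length $p+1$, and $fexV$ is a circuit because $fe=f$. Either way $ex$ contains a candidate, which must be $t$. Hence $f\in eN_x\subseteq N_fN_x$. This forces $f\in N_x$ and $fx=x$, contrary to $t\in fx$.

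(iii) If $e$ is of kind D over $f$, then $N_e\subseteq N_f$ and Lemma \ref{basic}(iii) applies. Let $e$ be of kind C over $f$, with $\gamma(f)=p$, and suppose that $b\in N_e$ has girth $p+2$. Then $b\notin N_f$, so there is $r\in b^2\cap N_f$ by Lemma \ref{CD}(ii), and $[2,p]\in e^2$. We have $\ell(r^*)=p$, so $r$ is $e$ or $[2,p]$. Neither lies in $N_e$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comm}]
Let $M_s$ be the adjacency matrix of $s$. Suppose that $p_{x,y}^t\neq p_{y,x}^t$ for some letters $x,y$ and relation $t$, and choose such a triple with $h=\ell(t^*)$ minimal. Clearly $t\neq1$. If $t$ were a letter, Theorem \ref{mixed}(ii) would allow us to assume $t=x$ and $y\in N_x$, and then $M_xM_y=k_yM_x=M_yM_x$. So $t=[2,h]$, and $t$ is the only relation occurring in a minimal triple.

Put $M=\sum_{a\in A}z_aM_a$, where the $z_a$ are positive reals. Then
\[
0={\rm tr}\big((M_xM-MM_x)M^h\big)=\sum_{r\in S}\Big(\sum_{a\in A}z_a(p_{x,a}^r-p_{a,x}^r)\Big)\,{\rm tr}(M_rM^h).
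\]
The trace on the right vanishes when $\ell(r^*)>h$. The inner sum vanishes when $\ell(r^*)\leq h$ and $r\neq t$. Since ${\rm tr}(M_tM^h)>0$, we get $\sum_az_a(p_{x,a}^t-p_{a,x}^t)=0$ for all positive $z_a$. This contradicts the choice of $x,y,t$.
\end{proof}

From now on we permute the letters of a word freely. As $x^*$ and $N_x$ are powers of $x$, they also commute with all letters. Call two distinct letters $x,y$ a \emph{free pair} if $x\notin N_y$ and $y\notin N_x$. Theorem \ref{mixed} and Lemmas \ref{basic} and \ref{CD} give the following.

\begin{cor}\label{square}
If $x,y$ is a free pair, then $\ell(r)=2$ for all $r\in xy$. If $\gamma(x)=2$, then $x^2=N_x\subseteq\{1,[1,2],[2,1],[2,2]\}$. If $\gamma(x)>2$ and $x$ is not of kind {\rm C}, then $x^2$ is a single relation, and $\ell(x^2)=2$.
\end{cor}

\section{The leading arcs and the other types of arcs}

A letter $d$ is \emph{attached} to a pure letter $f$ if $\gamma(d)=\gamma(f)+1$ and $d^2$ meets $N_f$. Such a letter is either of kind D over $f$ or pure. It is not of kind C, since then $N_f\subseteq N_d$ and $d$ would be symmetric.

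A nonempty set $B\subseteq A$ is \emph{initial} if it consists of all letters up to some girth. Let $y$ be its letter of largest girth. If $y$ is of kind C over a pure letter $c$, or is attached to a pure letter $c$, we call $c$ the \emph{leading letter} of $B$. Otherwise $y$ is pure, and the leading letter is $y$.

\begin{lemma}\label{lead}
A leading letter $c$ is not attached to any pure letter.
\end{lemma}
\begin{proof}
Suppose that $c$ is attached to $f$, and put $q=\gamma(c)$. Then $y\neq c$ and $\gamma(y)=q+1$. Since $c^2$ is a single relation, $N_c\subseteq N_f$. If $y$ is attached to $c$, then $y\notin N_c$ by Lemma \ref{basic}(iii), so $y$ is pure. But $y^2f^{q-1}$ is a circuit of length $q+1$. If $y$ is of kind C, a chord of $cf$ in the circuit $c^2f^{q-1}$ is $c$ or $[2,q-1]=y^3$. So $f\in N_c$ or $f=y$, and both are impossible.
\end{proof}

We shall have to work with subsets of $A$ before knowing that they define weakly distance-regular digraphs. For $B\subseteq A$, let $\langle B\rangle$ be the closed subset of relations contained in $B$-words. Let $\ell_B(s)$ be the least length of a $B$-word containing $s$.

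A \emph{frame} is a triple $(B,c,R)$, with $q=\gamma(c)$ and $R\leq\infty$, of one of two types:
\begin{itemize}
\item[(I)] $B$ is initial with leading letter $c$, and $R\geq q$;
\item[(II)] $c$ is cyclic and attached to a pure letter, $B=\{c\}\cup\{x\mid\gamma(x)\leq q-2\}$, and $R=q-1$.
\end{itemize}
It is required to satisfy the following two conditions.
\begin{itemize}
\item[(H1)] $\ell(s)\geq\min\{\ell_B(s),R\}$ for $s\in\langle B\rangle$. Thus $\ell(s)=\ell_B(s)$ if $\ell_B(s)\leq R$.
\item[(H2)] All products $xy$ of letters of $B$ in which every relation $r$ has $\ell(r)=2$ and $\ell(r^*)\geq R$ are equal.
\end{itemize}
For example, $(A,c,\infty)$ is a frame when $c$ is the leading letter of $A$.

Fix a frame. In the rest of this section all words are $B$-words. The only circuit of length at most $q$ using $c$ is $c^q$. In type (I) this holds because $c$ is pure. In type (II), a chord of $cx$ with $x\neq c$ in such a circuit cannot be $[2,q-2]=c^2$. So it is $[1,q-2]$, and $x=[1,q-2]\notin B$ by Theorem \ref{mixed}(ii).

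Put $N=N_c$. Let $g$ be the letter of $B$ of kind C over $c$, if there is one. A letter of $B\setminus\{c,g\}$ is \emph{outer} if it is not in $N$. The \emph{weight} of a word is twice the number of letters $c$ plus the number of letters $g$. Let $\lambda(x,y)$ be the least length of a circuit using $x$ and $y$. The main result of this section is the following; its first part corresponds to \cite[Theorem 5.1]{YW}.

\begin{thm}\label{outer}
Every outer letter $x$ satisfies $x^2\cap N\neq\emptyset$ and $\lambda(c,x)=q+2$, and all outer letters lie in one coset of $N$. The weight of every circuit is divisible by $2q$.
\end{thm}

We first record two lemmas.

\begin{lemma}\label{same}
Let $x,y$ be a free pair in $B$ with $\lambda(x,y)=\lambda$. If $\lambda\leq R+2$, then $[2,\lambda-2]\in xy$. If $x',y'$ is a free pair in $B$ with $\lambda(x',y')=\lambda$, then $xy$ meets $x'y'$.
\end{lemma}
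\begin{proof}
The least value of $\ell_B(r^*)$ on $xy$ is $\lambda-2$. Apply Corollary \ref{square} and (H1), and also (H2) if $\lambda>R+2$.
\end{proof}

\begin{lemma}\label{free}
If $x$ is outer, then $c,x$ is a free pair and $q\geq3$. Either $x$ is pure and attached to $c$, or $\gamma(x)<q$ and $\lambda(c,x)\leq q+\gamma(x)$.
\end{lemma}
\begin{proof}
Suppose that $\gamma(x)<q$. Then $q\geq3$, and a shortest circuit $W$ using $x$ has all its letters in $B$. So $\lambda(c,x)\leq q+\gamma(x)$. If $c\in N_x$, then $cW$ is a circuit of length at most $q$, which is impossible.

Otherwise $x$ is attached to $c$, and it is pure because $x\notin N$. If $c\in N_x$, then $x^2$ meets $N_x$, although $\gamma(x)>2$. If $q=2$, then $x^*=x^2\subseteq N$. Both are contradictions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{outer}]
Call an outer letter $x$ \emph{good} if $x^2$ meets $N$ and $\lambda(c,x)=q+2$, and \emph{bad} otherwise. A pure letter attached to $c$ is good, so bad letters have girth less than $q$. By Lemma \ref{same}, outer letters $x,y$ with $\lambda(c,x)=\lambda(c,y)$ satisfy $xN=yN$, and hence $cx=cy$.

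Fix a good letter $e$ if there is one. Every outer letter $x$ with $\lambda(c,x)=q+2$ then lies in $eN$ and is good. Since $e^2$ meets $N$, we have
\begin{equation}\label{eN}
e^*N=eN=e^3N.
\end{equation}
Below, the exponent of $e$ or $g$ is $0$ if that letter does not exist.

\medskip
\textbf{Step 1.} \emph{A circuit without bad letters has weight divisible by $2q$.}

Suppose that its weight $w$ is not. The circuit uses $c$ or $g$, so it is unchanged by multiplication by $N$. We may delete the letters in $N$ and replace the good letters by $e^k$ with $k\leq2$. This gives a circuit $c^{w/2}e^k$ or $g^we^k$. By reducing $w$ modulo $2q$, and transposing with the help of \eqref{eN}, we may assume $0<w\leq q$.

Now $c^{w/2}$ has length at most $q/2$, and $g^w$ equals a word using $g$ of length at most $q/2+1$. If $k=0$, this contradicts $\gamma(c)=q$ or $\gamma(g)=q+1$. If $k>0$, then $q\geq3$ and we have a circuit of length at most $q/2+3<q+2$. This contradicts $\lambda(c,e)=q+2$ or Lemma \ref{CD}(ii).

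\medskip
It remains to show that there are no bad letters. Otherwise choose a bad letter $b$ with $n=\lambda(c,b)$ minimal. Then
\begin{equation}\label{nR}
q+1\leq n\leq q+\gamma(b)\leq2R,
\end{equation}
and Step 1 applies to every circuit of length less than $n$ that uses $c$. A circuit of length $n$ using $c$ and $b$ uses no letter of $N$. Its bad letters may be replaced by $b$ and its good letters by $e$. So there is a circuit
\[
W=c^ib^je^kg^h,\qquad i,j\geq1,\quad i+j+k+h=n.
\]
Choose it with $k+h$ minimal and, subject to that, with $i$ maximal.

\medskip
\textbf{Step 2.} \emph{We have $i\leq q$, $k\leq2$, $k+h\leq3$ and $i+j\geq q+1$. If $k+h>0$, then $n\geq q+3$.}

Since $c^{q+1}=c$, $ce^3=ce$ and $g^3=gc$, we have $i\leq q$ and $k,h\leq2$. If $h=2$, then $g^2\neq c$, so $[2,q]\in g^2$. If also $k>0$, then $[2,q]\in ce$ gives $e\in c^*g^2=N_g$, and $e$ could be deleted. So $k+h\leq3$, with equality only for $(k,h)=(2,1)$.

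If $k>0$, then $n\geq\lambda(c,e)=q+2$, and equality would make $b$ good. Now let $h>0$. We have $g\notin N_b$ by Lemma \ref{basic}(iii). Also $b\notin N_g$, since otherwise $b$ would be good by Lemma \ref{CD}(ii). So $g,b$ is a free pair, and $q+2\leq\lambda(g,b)\leq n$. If $\lambda(g,b)=n$, then $gb$ meets $cb$, which puts $c^*g=g^*$ in $N_b$. Hence $n\geq q+3$. If also $k>0$, then $\lambda(g,b)\neq q+2$. Indeed, otherwise $gb$ meets $ce$, so $b\in g^*ce=ge$, contrary to Theorem \ref{mixed}(ii). In this case $n\geq q+4$. Thus $n\geq q+1+k+h$ in all cases.

\medskip
\textbf{Step 3.} \emph{If $c^2b^2yzV$ is a circuit of length $n$, where $y,z$ are letters, then so is $c^2b^2z^2V$.}

Write $V=V_1V_2$, where the lengths differ by at most $1$. Take chords of the first factors in
\[
(cbyV_1)(cbzV_2)\quad\text{and}\quad(cbzV_1)(cbyV_2).
\]
All four factors use $c$ and $b$. By the minimality of $n$, each chord $r$ has $\ell_B(r)=3+|V_1|$ and $\ell_B(r^*)=3+|V_2|$. These numbers are at most $R$ by \eqref{nR}, so the two chords coincide by (H1). Hence $(cbzV_1)(cbzV_2)$ is a circuit.

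\medskip
We now reach a contradiction in each of three cases.

\textbf{Case 1.} $j=1$.

Here $i=q$. If $h>0$, then $be^kg^h$ is a circuit of length at most $4<q+2$, contrary to Lemma \ref{CD}(ii). So $h=0$. Since $b\notin N$, we have $k>0$, and Step 2 gives $k=2$ and $n=q+3$. By \eqref{nR}, $\gamma(b)\geq3$, $q\geq4$ and $R\geq4$.

For $0<a<q$, let $r_a$ be a chord of $bc^a$ in $(bc^a)(c^{q-a}e^2)$. Minimality of $n$ gives $\ell_B(r_a^*)=q-a+2$. If a word $U$ of length at most $a$ contained $r_a$, Step 1 applied to $Uc^{q-a}e^2$ would force $U=c^a$, and then $b\in N$. So $\ell_B(r_a)=a+1$. By (H1), $r_3=[4,q-1]=r_{q-2}^*$. Thus $r_3\in c^2e^2$ and $r_3^*\in c^{q-3}e^2$. So $c^{q-1}e^4$ is a circuit, contrary to Step 1.

\textbf{Case 2.} $j=2$.

Here $i\geq q-1\geq2$. Suppose that $k+h>0$. Then $q+3\leq n\leq2q-1$, so $i\geq3$. Step 3 replaces an $e$ or a $g$ by $c$, contrary to the choice of $W$. So $W=c^ib^2$. If $i=q$, then $b$ is good. If $i=q-1$, then $c\in b^2$. As $\gamma(b)<q$, Corollary \ref{square} and Lemma \ref{CD}(ii) force $\gamma(b)=2$ and $c\in N_b$, contrary to Lemma \ref{free}.

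\textbf{Case 3.} $j\geq3$.

If $i\geq3$, Step 3 replaces a $b$ by $c$, contrary to the choice of $W$. So $i\leq2$ and $j\geq q-1$. The letter $b$ is not of kind C, since $b^3$ cannot be shortened in $W$.

Suppose that $b$ is of kind D over $f$. Then $q\geq4$ and $b^j\subseteq f^{\gamma(f)}$, with $\gamma(f)<j$. So $c^if^{\gamma(f)}e^kg^h$ is a circuit of length less than $n$. Its weight is between $2$ and $6$, contrary to Step 1.

Hence $b$ is pure, and $j\leq\gamma(b)$ because $b^{\gamma(b)+1}=b$. It follows that $j=\gamma(b)=q-1$ and $i=2$, and the frame is of type (I). If $k+h>0$, Step 3 replaces an $e$ or a $g$ by $b$. So $W=c^2b^{q-1}$, and $c$ is attached to $b$. This contradicts Lemma \ref{lead}.
\end{proof}

\section{Subdigraphs}

Keep the notation of a frame, and put $B^-=B\setminus\{c,g\}$ and $F=\langle B^-\rangle$. By Theorem \ref{outer}, all $B$-words containing a given relation $s$ have the same weight modulo $2q$. Denote it by $\theta(s)$. Then $\theta$ is additive on products, and $H=\theta^{-1}(0)$ is closed. Put $H_0=N$. If there is an outer letter $e$, put $H_1=eN$ and $H_2=e^2N\setminus N$. Otherwise put $H_1=H\setminus N$ and $H_2=\emptyset$.

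The main result of this section is as follows. For commutative thick digraphs, compare \cite[Section 6.2]{YW}.

\begin{thm}\label{sub}
For the frame with $B=A$, the map $s\mapsto(\ell_{A^-}(s),\ell_{A^-}(s^*))$ is injective on $F$. Hence every $F$-class induces an arc-thick weakly distance-regular digraph, whose relations are the restrictions of those in $F$.
\end{thm}

Its proof needs a description of $\langle B\rangle$ for an arbitrary frame.

\begin{lemma}\label{H}
\begin{itemize}
\item[\rm(i)] $H$ is the disjoint union of $H_0,H_1,H_2$. Each nonempty $H_k$ is a coset of $N$, equals its transpose, and commutes with $c$. It also commutes with $g$ if $N_g=N$.
\item[\rm(ii)] If $g$ exists and $N_g\neq N$, then $H=N_g$ and $H_2=\emptyset$. If this is not the case, or if there is an outer letter, then $H=FN$.
\item[\rm(iii)] Let $s\in c^iH_k$ with $1\leq i\leq q$. The shortest $B$-word that contains $s$ and uses $c$ or $g$ has length $i+k$.
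\item[\rm(iv)] $\ell_B(s)\leq q+2$ for all $s\in\langle B\rangle$.
\end{itemize}
\end{lemma}
\begin{proof}
Clearly $H=FN$ if $g$ does not exist, and $H=FN_g$ if it does. If there is no outer letter, then $FN=N$, and (i) and (ii) follow from Lemma \ref{CD}(ii).

Let $e$ be outer. By Theorem \ref{outer} and \eqref{eN}, $FN=N\cup eN\cup e^2N$ and $e^2N=N_eN$. The latter set misses $eN$, since $e\in N_eN$ would give $e\in N$. If $N_g\neq N$, then $[2,q]\in g^2\cap ce$, so $e\in N_g$. Then $N_g=N\cup eN=FN$. This proves (ii).

We claim that $e^2\setminus N$ has at most one member. As $e^2$ meets $N$, this is clear if $|e^2|\leq2$. Otherwise $\gamma(e)=2$ and $d=[1,2]\in N_e$, by Corollary \ref{square}. Then $d$ is mixed, and it belongs to $B$ in both types of frame. Since $\theta(d)=0$ and $d\notin eN$, we get $d,d^*\in N$. This proves the claim. The sets $N$, $eN$ and $e^2N$ are symmetric and commute with $c$ and $g$, and (i) follows.

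For (iii), $c^iH_k$ is contained in $c^ie^k$, or in $g^2c^{i-1}$ when $k=1$ and $N_g\neq N$. Conversely, a word as in (iii) has weight at least $2i$. If it uses $g$ and $N_g\neq N$, its length is at least $i+1\geq i+k$. Otherwise its letters $c$ and $g$ number at least $i$ and have product $c^i$, and it needs at least $k$ outer letters.

Part (iv) follows from (iii) when $\theta(s)$ is even. When $\theta(s)$ is odd, $s\in gc^ie^k$ with $i<q$ and $k\leq2$.
\end{proof}

Write $\pi(s)=k$ for $s\in H_k$. Taking $i=q$ in Lemma \ref{H}(iii), we obtain
\begin{equation}\label{cap}
\ell_B(s)=\min\{\ell_{B^-}(s),\,q+\pi(s)\}\qquad(s\in F).
\end{equation}

\begin{proof}[Proof of Theorem \ref{sub}]
In this proof the leading letter of $A$ is called $f$, its girth is $Q$, and $B=A^-$. The symbols $F$ and $\pi$ refer to the frame $(A,f,\infty)$. Let $s,s'\in F$ satisfy $\ell_B(s)=\ell_B(s')$ and $\ell_B(s^*)=\ell_B(s'^*)$. By \eqref{cap} and transposition, it suffices to prove that $\pi(s)=\pi(s')$ whenever $\ell_B(s)>Q$. So assume $\ell_B(s)>Q$.

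If there is no outer letter, then $\pi=0$ on $F$. Otherwise $Q\geq3$, and $[2,Q]$ lies in the product of $f$ and an outer letter. Its weight is $2$, so
\begin{equation}\label{gap}
[2,Q]\notin F.
\end{equation}
It follows that (H2) holds with $R=Q$ for every subset of $B$. Indeed, let $xy$ be as in (H2). If both or neither of $x,y$ are outer, then $xy$ meets $N_f$ and so contains $[2,Q]$. Hence exactly one is outer, and $xy=[2,Q+1]$ by \eqref{cap} and \eqref{gap}.

Put $B_0=\{x\mid\gamma(x)<Q\}$. Either $B=B_0$, or $B=B_0\cup\{d\}$ with $d$ attached to $f$. In the second case $d$ is cyclic by \eqref{gap} and Lemma \ref{CD}(iii), and $(B,d,Q)$ is a frame of type (II) by \eqref{cap}. If $B_0$ is nonempty with leading letter $c$, then $(B_0,c,Q)$ is a frame of type (I). Here (H1) follows from \eqref{cap} for $A$ and, if $d$ exists, for $(B,d,Q)$. Lemma \ref{H}(iii) and (iv) now give:
\begin{quote}
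$(*)$ If $r\in\langle B_0\rangle$ and $\ell_{B_0}(r)>Q$, then $\gamma(c)=Q-1$, the frame $(B_0,c,Q)$ has an outer letter, and $r$ lies in the set $H_2$ of that frame.
\end{quote}

\textbf{Case 1.} $B=B_0$.

By $(*)$, $s'\in sN_c$, and $\gamma(c)\geq3$ by Lemma \ref{free}. So $c^2$ is a single relation. It lies in $N_f$ by Theorem \ref{outer}, whence $N_c\subseteq N_f$ and $\pi(s)=\pi(s')$.

\textbf{Case 2.} $B=B_0\cup\{d\}$.

Put $q=Q+1\geq4$, and let $H_k$ refer to the frame $(B,d,Q)$. The relation $d^2=[2,Q-1]$ has weight $4$ in this frame, so $d^2\notin\langle B_0\rangle$. If $s$ or $s'$ were in $\langle B_0\rangle$, then $(*)$ and Lemma \ref{same} would put $[2,Q-1]$ in $\langle B_0\rangle$. So neither is.

For $r\in d^iH_k$ outside $\langle B_0\rangle$, Lemma \ref{H}(iii) shows that $(\ell_B(r),\ell_B(r^*))$ equals $(i+k,q-i+k)$ if $0<i<q$, and $(q+k,q+k)$ if $i=q$. This pair determines $(i,k)$, unless $q=4$ and $H_2\neq\emptyset$. But if $q=4$, an outer letter $e$ has girth $2$. Then $[1,2]=f$ is pure and $[2,2]=d^2\notin\langle B_0\rangle$, so $e^2=1$ and $H_2=\emptyset$. Hence $s$ and $s'$ lie in the same set $d^iH_k$, and $s'\in sN_d$. As in Case 1, $N_d\subseteq N_f$ and $\pi(s)=\pi(s')$.
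\end{proof}

\section{Proof of the main results}

We first study the constructions and then show that they give every arc-thick digraph. Two properties are carried through the induction.
\begin{itemize}
\item[(P1)] The automorphism group is transitive on each relation and has a regular abelian subgroup.
\item[(P2)] If $\varphi$ is a folding onto $E$, $\alpha\in{\rm Aut}\,E$ and $\alpha\varphi(u)=\varphi(v)$, then some automorphism $\sigma$ satisfies $\sigma(u)=v$ and $\varphi\sigma=\alpha\varphi$.
\end{itemize}
When $\varphi\sigma=\alpha\varphi$, we say that $\sigma$ \emph{lies over} $\alpha$. Every automorphism preserves $\pi$, so it lies over some $\alpha$.

\subsection{The constructions}

Let $\Gamma$ be a digraph in (i)--(iv), and call the sets $\{w\}\times V\Lambda$ its \emph{layers}. Divide the ordered pairs of vertices into \emph{cells} as follows. Pairs lying in one copy of $\Delta$ in one layer are sorted by their two-way distance in $\Delta$. The other pairs $((w,u),(w',v))$ are sorted by $w'-w$ and $k=\partial_E(\varphi(u),\varphi(v))$. In families (iii) and (iv) we put $k=0$ when $w'-w$ is odd.

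\begin{lemma}\label{cells}
The cells correspond bijectively to the entries of the list, and each entry is the two-way distance on its cell.
\end{lemma}
\begin{proof}
Consider walks from $(w,u)$ to $(w',v)$ that use a long or short arc. Let $w'-w=2i$ with $1\leq i\leq q$. Such a walk has at least $i$ long or short arcs, and at least $i+1$ if one is short. Apart from the short arcs in (iii) and (iv), where $k\leq1$, only inner arcs change $\varphi$, and each moves it by at most one step. So the length is at least $i+k$.

This bound is attained. In (i) and (ii), lift a shortest path of $E$ to $k$ inner arcs and follow it by $i$ long arcs. In (iii) and (iv), use $i$ long arcs if $k=0$, and replace one of them by two short arcs if $k=1$. In the same way, the least length is $i+1+k$ when $w'-w=2i+1$ with $0\leq i<q$. All other walks stay in one copy of $\Delta$. This gives (L1)--(L4).
\end{proof}

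In the next three lemmas, $\Delta$ is an arc-thick weakly distance-regular digraph with (P1) and (P2), and the list has no repetition.

\begin{lemma}\label{wdr}
$\Gamma$ is an arc-thick weakly distance-regular digraph with {\rm(P1)}.
\end{lemma}
\begin{proof}
The map
\begin{equation}\label{aut}
(w,u)\mapsto(w+t,\sigma_w(u))
\end{equation}
is an automorphism if the $\sigma_w\in{\rm Aut}\,\Lambda$ all lie over the same $\alpha$, and $t$ is even in family (i). In (iii) and (iv), $\alpha$ may depend on the parity of $w$. Given $\alpha$, we may permute the copies of $\Delta$ in each layer and prescribe the image of one vertex in each copy, subject only to compatibility with $\alpha$. This follows from (P2), or from (P1) in family (iv).

Take two pairs in the same cell. If the cell is of type (L1), use (P1) to map one pair to the other and extend by \eqref{aut}. Otherwise each pair lies in two different copies, and we can choose $\alpha$ because $E$ is distance-transitive. So ${\rm Aut}\,\Gamma$ is transitive on each cell. By Lemma \ref{cells} the cells are the relations $\Gamma_{a,b}$, so $\Gamma$ is weakly distance-regular.

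Its letters are the long arcs, the short arcs and the letters of $\Delta$, all of which are regular. If $G$ is a regular abelian group on $\Delta$, then $\Z_m\times G$ acts regularly on $\Lambda$; in family (iv) take $\Z_m\times\Z_n\times G$. Together with the translations in $w$, this gives a regular abelian group on $\Gamma$.
\end{proof}

\begin{lemma}\label{unique}
The long arcs form the leading letter $c$ of $A$, and the short arcs form $g$. The data of the construction are determined by $\Gamma$.
\end{lemma}
\begin{proof}
Let $c=[1,q-1]$ and $g=[1,q]$ denote the long and the short arcs. Along a closed walk the increments of $w$ add up to a multiple of $2q$. So $c$ is pure and not attached to a pure letter, and $g$, if present, is of kind C over $c$.

The $N_c$-classes are the fibres of $\varphi$ in the layers. For every other letter $x$, the definition of a folding gives some $r\in x^2\cap N_c$, so $\gamma(x)\leq q+2$. Suppose that $\gamma(x)=q+2$. Then $x\notin N_c$, so $\delta\geq1$, and $[2,q]$ is a cell of type (L3), not in $N_c$. As $\ell(r^*)=q$, it follows that $r=[1,q]$. This is a mixed letter in $x^2$, contrary to Theorem \ref{mixed}(ii). So the letter of largest girth is $c$, $g$ or a letter attached to $c$, and $c$ is leading.

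Now $q=\gamma(c)$, the copies of $\Delta$ are the $F$-classes, and $m$ is the number of $F$-classes in an $FN$-class. The $H$-classes and $N$-classes give $E$ and $\pi$. The family is
\begin{equation}\label{family}
\begin{array}{ll}
\text{(i) if $g$ does not exist;}&\text{(ii) if $N_g=N$;}\\
\text{(iii) if $N_g\neq N$ and $F\not\subseteq N$;}&\text{(iv) if $N_g\neq N$ and $F\subseteq N$.}
\end{array}
\end{equation}
\end{proof}

\begin{lemma}\label{folds}
The conclusion of Theorem \ref{fold} holds for $\Gamma$, and $\Gamma$ has {\rm(P2)}.
\end{lemma}
\begin{proof}
The maps in Theorem \ref{fold} are foldings, by the description of the cells. Note here that $q=2$ forces $E=K_1$ in family (i), by Lemmas \ref{free} and \ref{unique}. Conversely, let $\psi$ be a folding onto $K_{n,n}$, with function $\rho$. Then $\rho$ is additive modulo $2$ on products.

If $n=1$, then $\rho$ vanishes on $N_x$ for every letter $x$, and it is determined by its values on $c$, $g$ and an outer letter. We have $q\rho(c)\equiv0$. If $g$ exists, then $\rho(c)=0$, and in (iii) and (iv) $\rho$ vanishes on $H=N_g$. This gives (a).

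Let $n\geq2$. If $x$ is a letter with $\rho(x)=0$, then $\rho$ vanishes on $N_x$. If $\rho(x)=1$, then $\rho$ takes both values $0$ and $2$ on $x^2$ and on $N_x$. There are three cases.

\textbf{Case 1.} $\rho(c)=1$. Then $q=2$ by Corollary \ref{square}, and $g$ does not exist. The other letters lie in $N$, so $\rho$ is even on them and hence $0$. Thus $\psi$ is constant on each copy of $\Delta$, and it separates the copies because $\rho$ takes the value $2$. This is the third map in (b).

\textbf{Case 2.} $\rho(c)=0$ and $\rho(g)=1$. Then $\rho=2$ on the nonempty coset $N_g\setminus N$. So this coset contains no letter, the family is (iv), and $\psi$ is the second map in (b).

\textbf{Case 3.} $\rho(c)=0$, and $\rho(g)=0$ if $g$ exists. Then $\rho=1$ on an outer letter, and the family is (i) or (ii). We get $\rho=k$ on $H_k$, with $H_2\neq\emptyset$, so $\psi$ is the first map in (b).

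For foldings onto $K_1$ or $K_2$, (P2) follows from vertex-transitivity. For the three maps in (b), the automorphisms \eqref{aut} induce every automorphism of $K_{n,n}$, with the image of one vertex prescribed.
\end{proof}

\subsection{Reconstruction}

\begin{lemma}\label{rec}
Let $\Gamma\neq K_1$ be an arc-thick weakly distance-regular digraph. Suppose that every smaller one has {\rm(P2)} and is determined by its intersection numbers. Then $\Gamma$ is isomorphic to a digraph in {\rm(i)--(iv)} with $\Delta$ arc-thick and no repetition in its list. The data depend only on the intersection numbers of $\Gamma$.
\end{lemma}
\begin{proof}
Use the frame $(A,c,\infty)$ and choose the family by \eqref{family}. Fix a vertex $v_0$, and let $X_w$ be the set of vertices $v$ such that $\theta$ takes the value $w$ on the relation containing $(v_0,v)$. The sets $X_w$ are the $H$-classes. They are indexed by the even residues in family (i), and by all of $\Z_{2q}$ otherwise.

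On the $N$-classes in $X_w$, the function $\pi$ is the distance function of a graph $E$. If $H=N$, then $E=K_1$. In family (iv), $E=K_n$ with $n\geq2$. If there is an outer letter $e$, then $K=H_0\cup H_2=N_eN$ is closed, $H_1H_1=K$ and $H_1K=H_1$. So $X_w$ consists of two $K$-classes and $E=K_{n,n}$, with $n=1$ in family (iii).

The letter $c$ permutes the $N$-classes and maps $X_w$ onto $X_{w+2}$. It preserves $\pi$ by Lemma \ref{H}(i), and $c^q=N$. In family (ii), $g$ likewise maps $X_w$ onto $X_{w+1}$, with $g^2=c$. Hence there is a map $\varphi:V\Gamma\to VE$ that identifies the $N$-classes of each $X_w$ isometrically with $VE$, and that is constant along $c$, and also along $g$ in family (ii). In families (iii) and (iv) we have $N_g=H$, so $g$ joins every vertex of $X_w$ to every vertex of $X_{w+1}$. Thus $c$ and $g$ are the long and short arcs.

By Theorem \ref{sub}, the $F$-classes induce smaller arc-thick weakly distance-regular digraphs with the same intersection numbers. So they are all isomorphic to one digraph $\Delta$. Let $m$ be the number of $F$-classes in an $FN$-class. In family (iv), each fibre of $\varphi$ in $X_w$ consists of $m$ copies of $\Delta$.

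In the other families $H=FN$, so $X_w$ consists of $m$ copies of $\Delta$. On each of them $\varphi$ is a folding with function $\pi$, because $sN=H_{\pi(s)}$ for $s\in F$. Two such foldings differ by an automorphism of $E$, which lifts to $\Delta$ by (P2). So in all families each $X_w$ is isomorphic to $\Lambda$ by a map respecting $\varphi$. This gives the required isomorphism.

Every cell is a relation in $F$ or has one of the forms $H_k\setminus F$, $c^iH_k$, $gc^iH_k$, $gc^iH$. So it is a union of relations of $\Gamma$, and distinct cells have distinct two-way distances. By Lemma \ref{cells}, the list has no repetition. Finally, all the data were computed from the intersection numbers.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main}, \ref{fold} and Corollary \ref{cor}]
We use induction on the number of vertices, starting with $K_1$. Lemmas \ref{rec}, \ref{wdr} and \ref{folds} show that every arc-thick weakly distance-regular digraph other than $K_1$ arises from the constructions, has (P1) and (P2), and is determined by its intersection numbers. So Lemmas \ref{wdr}--\ref{folds} apply to every arc-thick $\Delta$. They give the converse, the uniqueness of the data, and Theorem \ref{fold}. By (P1), all adjacency matrices are sums of permutation matrices from one abelian group. Hence they commute, and Corollary \ref{cor} follows.

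It remains to decide when $\Gamma$ is thick. The cell of type (L2) with $k=0$ is a disjoint union of complete $m$-partite graphs. In family (iv), the one with $k=1$ is a disjoint union of complete $n$-partite graphs. Such a relation is regular only if there are two parts. So if $\Gamma$ is thick, then $\Delta$ is thick, $m\leq2$, and $n=2$ in family (iv).

By induction and Theorem \ref{fold}, it follows that a thick digraph folds only onto $K_1$, $K_2$ or $K_{2,2}$. In these graphs any two spheres of the same radius are equal or disjoint. Hence, if the three conditions hold, the cells of types (L2)--(L4) are regular. Those of type (L1) are regular because $\Delta$ is thick.
\end{proof}

\end{document}
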